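\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathfrak R}
\newcommand{\ep}{\varepsilon}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\up}[1]{\left\lceil #1\right\rceil}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sdiv}{_{\operatorname{div}}}
\newcommand{\smod}{_{\operatorname{mod}}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{addendum}[subsection]{Addendum}
\numberwithin{equation}{subsection}
\title[The second theorem on complements]{A short proof of the second main theorem on complements}
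\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Shokurov derived the boundedness of complements from the
Borisov--Alexeev conjecture and effective adjunction. We give a short
proof of their theorem, valid for log canonical pairs. It needs no local
complements, ACC theorems, Diophantine approximation or generalized pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note reproves the main theorem of \cite{PS09}, which bounds
complements under two hypotheses. One of them is the conjecture of Alexeev
and the Borisovs, in the following form. The terminology is recalled in
Section~\ref{sec-prelim}.

\begin{conjecture}[{\cite[Conj.~1.1]{PS09}}]\label{BAB}
Given $d$ and $\ep>0$, the $d$-dimensional FT varieties $X$ which carry an
$\ep$-lt log semi-Fano pair $(X,B)$ form a bounded family.
\end{conjecture}

The other is effective adjunction for fibre spaces,
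Conjecture~\ref{EA} below. For $\R\subset[0,1]$ put
$\Phi(\R):=\{1-r/m\mid r\in\R,\ m\in\ZZ_{>0}\}$. We prove the following.

\begin{theorem}\label{main}
Let $\R\subset[0,1]\cap\QQ$ be finite, and suppose that
Conjectures~\ref{BAB} and~\ref{EA} are true in dimension $\le d$. Then some
positive integer $n=n(d,\R)$ with $n\R\subset\ZZ$ has the following
property. For every lc log semi-Fano pair $(X,B)$ of dimension $d$, with
$X$ FT and $B\in\Phi(\R)$, there is a boundary $B^+\ge B$ such that
\[
(X,B^+)\ \text{is lc}\qquad\text{and}\qquad n(K_X+B^+)\sim0.
\]
\end{theorem}

Let $m$ be any positive multiple of $n$. Since $mB^+$ is integral and
$B^+\ge B$, we have $mB^+\ge m\down B+\down{(m+1)\{B\}}$. So $K+B^+$ is an
$m$-complement in the sense of \cite{Sh92}, and
\[
\bigl|-mK-m\down B-\down{(m+1)\{B\}}\bigr|\ne\emptyset .
\]
Thus Theorem~\ref{main} contains all of \cite[Th.~1.4]{PS09}, where $(X,B)$
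is required to be klt. The LMMP is a further hypothesis there; the part of
it that we need is known \cite{BCHM}. The companion theorem on $0$-pairs
becomes a special case.

\begin{corollary}[{\cite[Th.~1.5]{PS09}}]
If $K+B\equiv0$ in Theorem~\ref{main}, then $n(K+B)\sim0$.
\end{corollary}
\begin{proof}
The divisor $B^+-B$ is effective and numerically trivial, hence zero.
\end{proof}

\begin{addendum}[cf.\ {\cite[1.6]{PS09}}]
In each dimension Conjecture~\ref{BAB} is used for just one value of $\ep$,
fixed in~\ref{setup}.
\end{addendum}

Birkar \cite[Th.~1.7]{Bi19} obtained the conclusion of Theorem~\ref{main}
unconditionally, by a much longer argument, and then used it to prove
Conjecture~\ref{BAB} \cite{Bi21}. The treatments of arbitrary
multiplicities in \cite{Sh20,CHHX} build on his results. Our subject is the
implication stated in \cite{PS09}; we do not claim a new unconditional
proof.

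As in \cite{PS09} and \cite{Bi19}, complements come from a divisor, from
the base of a fibration, or from a bounded family. In both papers much of
the work goes into reaching one of these situations. They round all
multiplicities close to $1$ up to $1$, and must then show that the new pair
still has a $\QQ$-complement. For this \cite{PS09} uses local complements
and a limit argument on a fixed variety, and \cite{Bi19} uses the ACC
theorems of \cite{HMX,BZ}. Both also need relative complements over a curve
to control the discriminant of a fibration. Four observations replace these
steps.
\begin{enumerate}
\item It is enough to increase one multiplicity, and only as long as the
pair stays log semi-Fano. The value at which it stops is irrelevant
(Proposition~\ref{reduction}).
\item On a $0$-pair with $\rho=1$, two multiplicities close to $1$ can be
traded against each other to produce a non-klt log Fano pair. If there is
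only one, it is determined by the equation $K+B\equiv0$
(Proposition~\ref{rho1}).
\item The linear equivalence in effective adjunction already forces the
multiplicities on the base to be hyperstandard
(Proposition~\ref{fibration}).
\item Extension from a divisor may lose the inequality $B^+\ge B$ by a
rounding error. Averaging the extensions of indices $n$ and $2n$ restores
it (Lemma~\ref{rounding}). So lc pairs need no separate treatment.
\end{enumerate}
The remaining arguments are known in substance. They are credited where
they occur and proved here. From \cite{PS09} we take only definitions and
the two hypotheses, and no result of \cite{Bi19} is used.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
We work over an algebraically closed field of characteristic zero.
Varieties are normal and projective, and divisors have rational
multiplicities. We write $D\sim D'$ if $D-D'$ is the divisor of a rational
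function, and $D\in\Phi$ if all multiplicities of $D$ lie in the set $\Phi$.
The symbol $a(E,X,B)$ denotes the \emph{log} discrepancy. A pair is
\emph{$\ep$-lt} if $a(E,X,B)>\ep$ for all prime divisors $E$ over $X$,
exceptional or not.

\begin{definition}
A pair $(X,B)$ with $B\ge0$ is \emph{log semi-Fano} if it is lc and
$-(K+B)$ is nef. It is a \emph{$0$-pair} if moreover $K+B\equiv0$. A
variety $X$ is \emph{FT} if there is a klt pair $(X,\Xi)$ with $\Xi\ge0$
and $-(K+\Xi)$ ample; nef and big suffices, by Kodaira's lemma. An
\emph{FT pair} is a log semi-Fano pair on an FT variety.

From now on, an \emph{$n$-complement} of $(X,B)$ means a boundary
$B^+\ge B$ with $(X,B^+)$ lc and $n(K+B^+)\sim0$. It is then an
$m$-complement for every multiple $m$ of $n$.
\end{definition}

\subsection{FT varieties}\label{FT}
Let $X$ be FT, with $\Xi$ as above.
\begin{enumerate}
\item Nef divisors on $X$ are semiample, by the base point free theorem. If
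$X$ is $\QQ$-factorial, it is a Mori dream space
\cite[Cor.~1.3.2]{BCHM}. So its Mori cone is rational polyhedral, and for
any $D$ every $D$-MMP exists and terminates \cite[Prop.~1.11]{HK}. All the
models in it are $\QQ$-factorial and FT.
\item Let $(X,B)$ be an FT pair. Take a finite, possibly empty, set of
exceptional divisors $E$ with $a(E,X,B)<1$. Then there is a
$\QQ$-factorial $Y\to X$ extracting exactly these divisors, and the crepant
pull-back $(Y,B_Y)$ is an FT pair. Indeed, apply \cite[Cor.~1.4.3]{BCHM} to
the klt log Fano pair $(X,(1-\eta)B+\eta\Xi)$ with $0<\eta\ll1$. Its crepant
boundary on $Y$ is effective, so $Y$ is FT.
\item Let $f\colon X\to Z$ be a contraction. A general fibre is FT, by
restricting $\Xi$, and so is $Z$. Indeed, for a small ample $A$ on $Z$ there
is a klt pair $(X,\Delta)$ with $K+\Delta\qq f^*(-A)$. Ambro's theorem
\cite[Th.~0.2]{Am} then gives a klt pair $(Z,\Delta_Z)$ with
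$K_Z+\Delta_Z\qq-A$.
\end{enumerate}

\begin{lemma}\label{transfer}
Let $(X,B)$ and $(X',B')$ be birational pairs such that
$a(E,X',B')\le a(E,X,B)$ for all $E$. If $(X',B')$ has an $n$-complement,
then $(X,B)$ has one.
\end{lemma}
\begin{proof}
Let $n(K_{X'}+B'^+)$ be the divisor of a function $\varphi$. With a
compatible choice of $K_X$, define $B^+$ by $n(K_X+B^+)=(\varphi)$. Then
$a(E,X,B^+)=a(E,X',B'^+)$, and this number lies between $0$ and
$a(E,X,B)$. So $(X,B^+)$ is lc and $B^+\ge B$.
\end{proof}

The lemma applies to crepant maps and to the outcome of a $-(K+B)$-MMP.

\subsection{Standard theorems}\label{standard}
Besides Kawamata--Viehweg vanishing, we use the following.
\begin{enumerate}
\item \emph{Adjunction} \cite[3.9, 3.10]{Sh92}, \cite[Ch.~16]{Utah}. Let $X$
be $\QQ$-factorial, let $S$ be a prime divisor with $(X,S)$ plt, and let
$B=S+\sum b_iB_i$. Then $S$ is normal, and each multiplicity of
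$\Diff_S(B-S)$ has the form $1-\frac1l(1-\sum k_ib_i)$ with integers $l>0$
and $k_i\ge0$.
\item \emph{Inversion of adjunction} \cite[17.6]{Utah}. In (1), with
$B\ge0$, the pair $(X,B)$ is plt near $S$ if and only if
$(S,\Diff_S(B-S))$ is klt.
\item \emph{Connectedness} \cite[17.4]{Utah}. If $B\ge0$ and $-(K+B)$ is
ample, the non-klt locus of $(X,B)$ is connected.
\item \emph{Effective freeness} \cite[Th.~1.1]{Ko}. If $L$ is a nef Cartier
divisor on an FT variety $X$, then $|NL|$ is free for some $N>0$ depending
only on $\dim X$.
\end{enumerate}

\subsection{Adjunction for fibre spaces}
Let $f\colon X\to Z$ be a contraction, and let $(X,B)$ be an lc pair with
$K+B\qq f^*L$. For a prime divisor $P$ over $Z$, let $t_P\ge0$ be the lc
threshold of the pull-back of $P$ over the generic point of $P$, computed
on a crepant model of $(X,B)$.

If $E$ is a prime divisor over $X$, its valuation restricts on the function
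field of $Z$ either trivially or to $\mu v_P$, for some such $P$ and some
integer $\mu>0$ (cf.\ \cite[Lemma~2.45]{KM}). In the second case
\begin{equation}\label{threshold}
a(E,X,B)\ge\mu t_P .
\end{equation}
Define b-divisors of $Z$ by
\[
\mathbf B\sdiv:=\sum(1-t_P)P,\qquad
\mathbf B\smod:=\overline L-\mathbf K-\mathbf B\sdiv,
\]
where the bar denotes Cartier closure. The following is the case of
\cite[Conj.~7.13 and formula (7.13.4)]{PS09} in which $X$ is FT. Assumption
7.11 of that paper is automatic in this case.

\begin{conjecture}\label{EA}
Let $X$ be FT. There is a positive integer $I$, determined by $\dim X$ and
the finite set of horizontal multiplicities of $B$, such that for a
suitable choice of $L$
\[
I(K+B)\sim If^*L\qquad\text{and}\qquad I\mathbf B\smod=\overline H,
\]
where $H$ is a base point free divisor on a birational model $Z'\to Z$.
\end{conjecture}

\section{Hyperstandard multiplicities}

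\begin{definition}
For a positive integer $p$ put $\Phi_p:=\Phi(\{0,\frac1p,\frac2p,\dots,1\})$.
Thus $1-a\in\Phi_p$ if and only if
\[
0\le ma\le1\quad\text{and}\quad pma\in\ZZ\qquad\text{for some }m\in\ZZ_{>0}.
\]
For $\delta>0$ the set $\Phi_p\cap[0,1-\delta]$ is finite. Put
$\Phi_p(\delta):=\Phi_p\cup[1-\delta,1]$.

A positive multiple $n$ of $p$ is \emph{$(d,p)$-universal} if every FT pair
$(X,B)$ with $\dim X\le d$ and $B\in\Phi_p$ has an $n$-complement.
\end{definition}

Since $\Phi(\R)\subset\Phi_p$ when $p\R\subset\ZZ$, Theorem~\ref{main}
follows from the existence of universal numbers. The next two lemmas are
versions of \cite[Props.~3.10 and~3.9]{PS09}.

\begin{lemma}\label{near-one}
If $n$ is $(d,p)$-universal, then every FT pair $(X,B)$ with $\dim X\le d$
and $B\in\Phi_p(\frac1{n+1})$ has an $n$-complement.
\end{lemma}
\begin{proof}
We may take $X$ to be $\QQ$-factorial. Lower to $\frac n{n+1}$ every
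multiplicity of $B$ which exceeds this number, and call the result $D$.
Then $D\in\Phi_p$. Since $-(K+B)$ is semiample, there is an lc pair
$(X,\Theta)$ with $\Theta\ge B$ and $K+\Theta\qq0$.

As $-(K+D)\qq\Theta-D\ge0$, a $-(K+D)$-MMP ends with a model $(X',D')$ on
which this divisor is nef. The MMP is crepant for $K+\Theta$, so $(X',D')$
is lc, and hence is an FT pair. By Lemma~\ref{transfer}, $(X,D)$ has an
$n$-complement $D^+$. A multiplicity of $D^+$ which is at least
$\frac n{n+1}$ equals $1$, because $nD^+$ is integral. So $D^+\ge B$.
\end{proof}

\begin{lemma}\label{different}
In~\ref{standard}\textup{(1)}, if $(X,B)$ is lc and $B\in\Phi_p(\delta)$,
then $\Diff_S(B-S)\in\Phi_p(\delta)$.
\end{lemma}
\begin{proof}
Let $1-a$ be a multiplicity of the different. Listing each $b_i$ $k_i$
times, we have $0\le la=1-\sum_jb_j$. If some $b_j\ge1-\delta$, then
$a\le\delta$. Otherwise write $b_j=1-r_j/m_j$ with
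$r_j\in\frac1p\ZZ\cap[0,1]$.

If all $m_j=1$, then $la\le1$ and $pla\in\ZZ$. If two of the $m_j$ exceed
$1$, then two of the $b_j$ are at least $\frac12$, so $a=0$. If only $m_1$
exceeds $1$, then $m_1la\le r_1\le1$ and $pm_1la\in\ZZ$.
\end{proof}

\begin{lemma}\label{rounding}
Let $2p\mid n$, $a<1$ and $1-a\in\Phi_p(\frac1{n+1})$. Then
\[
\down{(n+1)a}+\down{(2n+1)a}\le3na .
\]
\end{lemma}
\begin{proof}
Let $x$ be the fractional part of $na$. We have to show that
\[
\down{x+a}+\down{2x+a}\le3x .
\]
If $a>\frac13$, then $1-a\in\Phi_p$ with $m\le2$. So $x=0$ and both sides
vanish.

Let $a\le\frac13$. We claim that $x+a\le1$. This is clear for
$a\le\frac1{n+1}$. For $1-a\in\Phi_p$ it holds because $x\in\frac1m\ZZ$ and
$a\le\frac1m$. Consequently each term on the left is $0$ or $1$. The first
is $1$ only if $x\ge\frac23$, and the second only if $x\ge\frac13$.
\end{proof}

\section{General reduction}

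\subsection{Setup}\label{setup}
We construct universal numbers by induction on $d$, for all $p$ at once.
For $d=0$ there is nothing to prove. Fix $d\ge1$ and $p$, and choose, in
this order:
\begin{itemize}
\item a $(d-1,p)$-universal number $n_0$;
\item a multiple $I$ of $p$ which satisfies Conjecture~\ref{EA} whenever
$\dim X=d$ and the horizontal multiplicities lie in
$\frac1{n_0}\ZZ\cap[0,1]$;
\item a $(d-1,I)$-universal number $n$ divisible by $2n_0$;
\item $\ep:=1/(10n)$.
\end{itemize}
Then $n$ is also $(d-1,p)$-universal, $2p\mid n$, and
\begin{equation}\label{eps}
3\ep<\frac1{3n}<\frac1{n+1}<\frac1{n_0+1}.
\end{equation}
This notation is kept for the rest of the paper. A complement is called
\emph{bounded} if its index is bounded in terms of $d$ and $p$. It is
enough to find a bounded complement for each $d$-dimensional FT pair with
$B\in\Phi_p$, because a common multiple of $n_0$ and all the indices is
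then $(d,p)$-universal.

\begin{proposition}\label{reduction}
It suffices to find bounded complements for $\QQ$-factorial FT pairs
$(X,B)$ of dimension $d$, with $B\in\Phi_p(\ep)$, in the following four
cases:
\begin{enumerate}
\item[\rm(I)] $(X,B)$ is $\ep$-lt;
\item[\rm(II)] $(X,B)$ is not klt and $-(K+B)$ is big;
\item[\rm(III)] $K+B\equiv0$, $\rho(X)=1$, and $(X,0)$ is $\ep$-lt;
\item[\rm(IV)] $K+B\qq f^*L$ for a contraction $f\colon X\to Z$ with
$0<\dim Z<d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with a $\QQ$-factorialization of the given pair, and let $M$ always
stand for $-(K+B)$. We modify the pair by crepant birational maps and by
increasing $B$. Both operations are allowed by Lemma~\ref{transfer}.

\emph{Suppose that $M$ is big.} Unless we are in case (I) or (II), the pair
is klt and $a(S,X,B)\le\ep$ for some $S$. Extract $S$ by~\ref{FT}(2) if it
is exceptional. Now $\mult_SB\ge1-\ep$, so the condition $B\in\Phi_p(\ep)$
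survives any increase of this multiplicity.

Replace $B$ by $B+tS$, where $t\ge0$ is the largest number such that
$(X,B+tS)$ is lc and $M-tS$ is nef. This number is rational
by~\ref{FT}(1). Stop if the new pair is not klt or the new $M$ is not big.

Otherwise it is nefness which prevents a further increase. So there is an
extremal ray $R$ with $M\cdot R=0<S\cdot R$. Its contraction is birational
because $M$ is big. It does not contract $S$, since a contracted divisor is
negative on $R$. Pass to the divisorial contraction or the flip, which is
crepant for $K+B$, and increase the multiplicity of $S$ again.

These steps form a $(-S)$-MMP, so the process stops. At the end either we
are in case (II), or $M$ is not big.

\emph{Suppose that $M$ is not big.} If $M\not\equiv0$, the contraction
defined by the semiample divisor $M$ gives case (IV). Let $M\equiv0$, so
that $M\qq0$. We argue as in \cite[\S4]{PS09}. Since $X$ is klt, only
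finitely many $E$ have $a(E,X,0)\le\ep$ \cite[Prop.~2.36]{KM}. They satisfy
$a(E,X,B)\le\ep$, so extracting all of them keeps $B\in\Phi_p(\ep)$. The
crepant pull-back of $(X,0)$ has effective boundary, so after the
extraction $(X,0)$ is $\ep$-lt.

Now run a $K$-MMP. It preserves this property and is crepant for $K+B$. As
$-K$ is big, it ends with a Mori fibre space $X\to Z$. This is case (III)
if $Z$ is a point, and case (IV) otherwise.
\end{proof}

The four cases are settled in
Sections~\ref{sec-bounded}--\ref{sec-fibration}, in this order.

\section{Bounded families and complements}\label{sec-bounded}

In a bounded family we can choose very ample divisors $A$ on the members
$X$ with $A^d$ bounded. Put $\deg D:=D\cdot A^{d-1}$. Adjunction on a
general curve section shows that every log semi-Fano pair $(X,B)$ satisfies
\[
\deg B\le\deg(-K)\le(d-1)A^d+2 .
\]
The next statement is well known. For the bound on the Cartier index
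compare \cite[Lemma~2.24]{Bi19} and \cite{HJ}.

\begin{proposition}\label{bounded}
Fix a bounded family of $d$-dimensional varieties and a positive integer
$q$. Then there is an $N$ such that every $\QQ$-factorial FT pair $(X,B)$,
with $X$ in the family and $qB$ integral, has an $N$-complement.
\end{proposition}
\begin{proof}
The degree of $\Supp B$ is bounded, so the couples $(X,\Supp B)$ are
bounded. Resolve them in families, using Noetherian induction on the base.
We get log resolutions $g\colon W\to X$, with exceptional prime divisors
$E_j$, and very ample divisors $H$ on $W$. Only finitely many possibilities
occur for the number of the $E_j$, and for the intersection numbers of
$K_W$, $H$, $g^*A$, the $E_j$ and the components of $g_*^{-1}B$.

Write $g^*(K+B)=K_W+g_*^{-1}B+\sum e_jE_j$, and put
\[
c_j:=\dim g(E_j),\qquad C_j:=E_j\cdot(g^*A)^{c_j}\cdot H^{d-2-c_j}.
\]
Then $g^*(K+B)\cdot C_j=0$ for all $j$. These are linear equations for the
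$e_j$, with matrix $(E_i\cdot C_j)$. This matrix is block triangular,
because $E_i\cdot C_j=0$ for $c_i<c_j$. Each diagonal block is the
intersection matrix of contracted curves on a surface, hence is negative
definite. So the equations determine the $e_j$, and $Jg^*(K+B)$ is Cartier
for a bounded $J$.

For $0<\eta\ll1$, the $(K_W+(1-\eta)\sum E_j)$-MMP over $X$ ends with $X$,
since $X$ is klt and $\QQ$-factorial. Our Cartier divisor is trivial on
each contracted ray, so it stays Cartier \cite[Th.~3.7(4)]{KM}. Thus
$J(K+B)$ is Cartier. By~\ref{standard}(4), $|-N(K+B)|$ is free for a bounded
$N$. For a general member $G$, the boundary $B+\frac1NG$ is an
$N$-complement. Finally, take a common multiple of the possible $N$.
\end{proof}

\begin{corollary}
Bounded complements exist in case \textup{(I)}.
\end{corollary}
\begin{proof}
Here $X$ is bounded by Conjecture~\ref{BAB}, and the multiplicities of $B$
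lie in the finite set $\Phi_p\cap[0,1-\ep]$.
\end{proof}

\section{The main theorem: Case $-(K+B)$ is big}\label{sec-big}

We treat case (II) with $3\ep$ in place of $\ep$, as this is needed in the
next section. Step~1 below is the usual tie-breaking, followed by a plt
blowup as in \cite[Prop.~3.6]{PS01}. Steps~2 and~3 are Shokurov's extension
argument (\cite[\S5]{Sh92}, \cite[Prop.~4.4.1]{Pr}), with an auxiliary plt
boundary as in \cite[Prop.~6.7]{Bi19}.

\begin{proposition}\label{big}
Let $(X,B)$ be a $\QQ$-factorial FT pair of dimension $d$ with
$B\in\Phi_p(3\ep)$. If $(X,B)$ is not klt and $M:=-(K+B)$ is big, then
$(X,B)$ has a $3n$-complement.
\end{proposition}

\begin{proof}
\emph{Step 1. We may assume that there is a plt pair $(X,\Gamma)$ such that
$-(K+\Gamma)$ is ample and $S:=\down\Gamma$ is a prime component of
$\down B$.}

Let $(X,\Xi)$ be klt log Fano. By Kodaira's lemma there is a log resolution
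$h\colon V\to X$ of $(X,B+\Xi)$ with $h^*M\qq H+F$, where $H$ is ample and
$F\ge0$. We may assume that $F$, the exceptional divisors and the transform
of $B+\Xi$ together have simple normal crossing support. Let
$E_1,\dots,E_r$ be the prime divisors on $V$ with $a(E_i,X,B)=0$. Then
$r\ge1$.

Move small multiples of the $E_i$ from $H$ to $F$, so that the numbers
$f_i:=\mult_{E_i}F$ are positive and the ratios $a(E_i,X,\Xi)/f_i$ are
distinct. Let $c$ be the least ratio, attained at the divisor $S$. Take $H$
effective and general in its $\QQ$-linear class. Then $R:=h_*(H+F)$
satisfies $R\qq M$ and $h^*R=H+F$. For $0<\eta\ll1$ put
\[
\Gamma_0:=(1-\eta)B+\eta(\Xi+cR).
\]
We have $a(E_i,X,\Gamma_0)=\eta\,(a(E_i,X,\Xi)-cf_i)$, and all other prime
divisors on $V$ have positive log discrepancy. So $(X,\Gamma_0)$ is lc, and
$S$ is the only divisor over $X$ of log discrepancy $0$. Moreover,
\[
-(K+\Gamma_0)\qq(1-\eta-\eta c)M-\eta(K+\Xi)
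\]
is ample. If $S$ lies on $X$, take $\Gamma=\Gamma_0$.

Otherwise let $\pi\colon Y\to X$ extract $S$, as in~\ref{FT}(2), and put
$\Delta:=\pi_*^{-1}\Gamma_0$. Then $K_Y+S+\Delta=\pi^*(K+\Gamma_0)$ is plt.
As $X$ is $\QQ$-factorial, $-S$ is $\pi$-ample. Hence so is $\Delta$, which
is numerically equivalent to $-a(S,X,0)S$ over $X$. Thus
$\Gamma:=S+(1-\eta')\Delta$ has the required properties on $Y$ for
$0<\eta'\ll1$. Replace $(X,B)$ by its crepant pull-back to $Y$.

\smallskip
\emph{Step 2. Extension from $S$.}
The pair $(S,\Diff_S(\Gamma-S))$ is klt log Fano. So, with
$B_S:=\Diff_S(B-S)$, the pair $(S,B_S)$ is an FT pair. By
Lemmas~\ref{different} and~\ref{near-one} and \eqref{eps}, it has an
$n$-complement $B_S^+$.

Let $g\colon W\to X$ be a log resolution of $(X,B+\Gamma)$, and let $T$ be
the transform of $S$. Write
\[
g^*(K+B)=K_W+T+B',\qquad g^*(K+\Gamma)=K_W+T+\Gamma'.
\]
The multiplicities of $\Gamma'$ are less than $1$. Fix $k\in\{n,2n\}$ and
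put $N:=\down{(k+1)\Gamma'}$. Replacing $\Gamma$ by
$(1-\delta)B+\delta\Gamma$ with $0<\delta\ll1$ preserves the properties in
Step~1. So we may assume that, for every prime divisor $D$ on $W$,
\[
(k+1)\mult_DB'-1\ \le\ \mult_DN\ \le\ \min\{k,\ (k+1)\mult_DB'\}.
\tag{$*$}
\]
Put $L:=-k(K_W+T)-N$. Then
\[
L-T=K_W+\up{-(k+1)g^*(K+\Gamma)},
\]
so $H^1(W,L-T)=0$ by Kawamata--Viehweg vanishing. Thus every section of
$L|_T$ extends to $W$.

Let $B_T^+$ be the crepant pull-back of $B_S^+$ to $T$. Then
$kB_T^+\sim-kK_T$ and $B_T^+\ge B'|_T$. We claim that $kB_T^+\ge N|_T$. Let
$\beta\le1$ and $\nu$ be the multiplicities of a prime divisor of $T$ in
$B_T^+$ and $N|_T$. By $(*)$ and the normal crossing condition,
$\nu\le\min\{k,(k+1)\beta\}$. If $\beta=1$, this gives $\nu\le k\beta$. If
$\beta<1$, it gives $\nu<k\beta+1$, and again $\nu\le k\beta$ because both
are integers.

So $kB_T^+-N|_T$ is a member of $|L|_T|$. It is the restriction of some
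$G\in|L|$. Put
\[
B^{(k)}:=g_*\Bigl(T+\frac1k(N+G)\Bigr).
\]
This divisor is effective, since $\Gamma$ is, and contains $S$ with
multiplicity $1$. From $k(K_W+T)+N+G\sim0$ we see that $T+\frac1k(N+G)$ is
the crepant pull-back of $B^{(k)}$, and that
\[
k(K+B^{(k)})\sim0,\qquad\Diff_S(B^{(k)}-S)=B_S^+ .
\]

\smallskip
\emph{Step 3. The pair $(X,B^{(k)})$ is lc.}
Otherwise $(X,\Omega)$ is not lc, where $\Omega:=(1-s)B^{(k)}+s\Gamma$ and
$0<s\ll1$. The different of $\Omega$ on $S$ is a convex combination of an
lc boundary and a klt one, hence is klt. By~\ref{standard}(2), $(X,\Omega)$
is plt near $S$. So its non-klt locus is the disjoint union of $S$ and a
non-empty closed set. Since $-(K+\Omega)$ is ample, this
contradicts~\ref{standard}(3).

\smallskip
\emph{Step 4. Averaging.}
Put $B^+:=\frac13B^{(n)}+\frac23B^{(2n)}$. Then $(X,B^+)$ is lc and
$3n(K+B^+)\sim0$. It remains to check that $B^+\ge B$ along each component
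$D\ne S$ of $B$. Let $\mult_DB=1-a$, so that $a<1$. The left inequality in
$(*)$ shows that the integer $k(1-\mult_DB^{(k)})$ is at most $(k+1)a$. By
Lemma~\ref{rounding},
\[
3n(1-\mult_DB^+)\le\down{(n+1)a}+\down{(2n+1)a}\le3na .
\]
Hence $\mult_DB^+\ge1-a$.
\end{proof}

\section{The main theorem: Case $\rho=1$}

The idea of lowering one component in order to extend a complement from
another appears in \cite[\S6]{PS09}, for a limit of boundaries on a fixed
variety. Here it is applied directly to the given pair.

\begin{proposition}\label{rho1}
Bounded complements exist in case \textup{(III)}.
\end{proposition}
\begin{proof}
First suppose that $B$ has two components $S_1$, $S_2$ of multiplicity at
least $1-\ep$. As $\rho(X)=1$, we can number them so that $S_2-S_1$ is nef.
Let $t$ be the lc threshold of $S_1$ with respect to $(X,B-2\ep S_2)$. Then
$0\le t\le\ep$. Put
\[
D:=B-2\ep S_2+tS_1 .
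\]
The pair $(X,D)$ is lc but not klt, $D\in\Phi_p(3\ep)$, and
$-(K+D)\equiv2\ep S_2-tS_1$ is ample. By Proposition~\ref{big} it has a
$3n$-complement $D^+$. By \eqref{eps},
\[
\mult_{S_2}D^+\ge1-3\ep>1-\frac1{3n},
\]
so this multiplicity is $1$. Thus $D^+\ge B$, and $D^+$ is a
$3n$-complement of $(X,B)$.

Now suppose that $B$ has at most one such component. By
Conjecture~\ref{BAB} applied to $(X,0)$, the variety $X$ is bounded. Let
$q$ be a common denominator of the finite set $\Phi_p\cap[0,1-\ep]$. Then
either $qB$ is integral, or $B=bS+B_0$ with $S$ prime, $b\ge1-\ep$ and
$qB_0$ integral. In the latter case the degree of
Section~\ref{sec-bounded} satisfies
\[
b\deg S=\deg(-K)-\deg B_0\in\tfrac1q\ZZ,\qquad\deg S\le2\deg(-K).
\]
So the denominator of $b$ divides the bounded number $q\deg S$. In both
cases Proposition~\ref{bounded} applies.
\end{proof}

\section{The main theorem: Case of a fibration}\label{sec-fibration}

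Complements are pulled back from the base as in \cite[Prop.~9.4]{PS09}. The
computation of multiplicities resembles \cite[Prop.~9.3]{PS09}, but the
integrality it needs no longer comes from a relative complement.

\begin{proposition}\label{fibration}
In case \textup{(IV)} the pair $(X,B)$ has an $n$-complement.
\end{proposition}
\begin{proof}
On a general fibre $F$ we get an FT $0$-pair $(F,B|_F)$ with
$B|_F\in\Phi_p(\ep)$. By Lemma~\ref{near-one} it has an $n_0$-complement,
which must be $B|_F$ itself. So the horizontal multiplicities of $B$ lie in
$\frac1{n_0}\ZZ$, and Conjecture~\ref{EA} holds with our $I$.

Take $L$, $Z'$ and $H$ as in the conjecture, and let $B'\sdiv$ be the trace
of $\mathbf B\sdiv$ on $Z'$. The b-divisor
$\mathbf K+\mathbf B\sdiv=\overline L-\frac1I\overline H$ is the Cartier
closure of $K_{Z'}+B'\sdiv$. Therefore $a(P,Z',B'\sdiv)=t_P\ge0$ for all
$P$. Choose $H$ general in its linear system, and let $B_Z$ be the image of
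$B'\sdiv+\frac1IH$ on $Z$. Then $I(K_Z+B_Z)\sim IL$, and $B'\sdiv+\frac1IH$
is the crepant pull-back of $B_Z$. By Bertini's theorem,
$0\le a(P,Z,B_Z)\le t_P$ for all $P$. Together with \eqref{threshold} this
gives
\begin{gather}
I(K+B)\sim If^*(K_Z+B_Z),\label{linear}\\
0\le\mu\,a(P,Z,B_Z)\le a(E,X,B)\quad
\text{whenever $v_E$ restricts to $\mu v_P$.}\label{compare}
\end{gather}

We claim that $B_Z\in\Phi_I(\ep)$. Let $P$ be a prime divisor on $Z$. Take
a prime divisor $E$ on $X$ dominating $P$, and let $\mu$ be its
multiplicity in the pull-back of $P$. Put $a:=1-\mult_EB$ and
$s:=1-\mult_PB_Z$. By \eqref{compare}, and by comparing multiplicities
along $E$ in \eqref{linear},
\[
0\le\mu s\le a\le1,\qquad I(a-\mu s)\in\ZZ .
\]
If $a\le\ep$, then $s\le\ep$. Otherwise $ma\le1$ and $pma\in\ZZ$ for some
$m\in\ZZ_{>0}$. As $p\mid I$, we obtain $m\mu s\le1$ and $Im\mu s\in\ZZ$,
that is, $1-s\in\Phi_I$. The claim follows.

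By~\ref{FT}(3), \eqref{linear} and \eqref{compare}, $(Z,B_Z)$ is an FT
pair. By Lemma~\ref{near-one} it has an $n$-complement $B_Z^+$. Put
\[
B^+:=B+f^*(B_Z^+-B_Z)\ge B .
\]
Since $I\mid n$, we have $n(K+B^+)\sim nf^*(K_Z+B_Z^+)\sim0$.

Let $E$ be a prime divisor over $X$. If $E$ dominates $Z$, then
$a(E,X,B^+)=a(E,X,B)\ge0$. Otherwise $v_E$ restricts to some $\mu v_P$, and
\eqref{compare} gives
\[
a(E,X,B^+)=a(E,X,B)-\mu\,v_P(B_Z^+-B_Z)\ge\mu\,a(P,Z,B_Z^+)\ge0 .
\]
So $(X,B^+)$ is lc.
\end{proof}

All four cases of Proposition~\ref{reduction} have now been treated. Hence
a $(d,p)$-universal number exists, and Theorem~\ref{main} is proved.

\end{document}
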